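# A short proof of Kurlin's classification of compressed Drinfeld associators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlin described all solutions of the hexagon and pentagon equations modulo commutators of commutators. We give a short, self-contained proof. The hexagon is computed by following one point through five affine maps of a line, and it is solved by one subtraction. The pentagon follows from two identities in a metabelian Lie algebra with five cyclically ordered generators. We use no explicit Campbell–Baker–Hausdorff formula and no structure theory of the four-strand algebra.

## 1. The theorem

Let $K$ be a field of characteristic $0$; Kurlin takes $K=\mathbb C$. Let $L_n$ be the Lie algebra with generators $t^{ij}=t^{ji}$ ($1\le i\ne j\le n$) of degree $1$ and relations
$$[t^{ij},t^{kl}]=0,\qquad [t^{ij},t^{ik}+t^{jk}]=0\qquad\text{(distinct indices)}.$$
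Let $\mathfrak g_n$ be the degree completion of $L_n/[[L_n,L_n],[L_n,L_n]]$. Its part $\mathfrak g_n'$ of degree $\ge2$ is an abelian ideal. Let $\exp\mathfrak g_n$ be the associated group. In it, $e^Xe^Y\in\exp(X+Y+\mathfrak g_n')$, and $e^Xe^Y=e^{X+Y}$ when $[X,Y]=0$.

Put $a=t^{12}$, $b=t^{23}$, $c=t^{13}$. A *compressed associator* [K1, Definition 1.3c] is an element $\varphi=\varphi(a,b)\in\mathfrak g_3$ satisfying
$$\varphi(a,0)=\varphi(0,b)=0,\qquad \varphi(b,a)=-\varphi(a,b),\tag{N}$$
together with the hexagon in $\exp\mathfrak g_3$ and the pentagon in $\exp\mathfrak g_4$:
$$e^{b+c}=e^{\varphi(c,a)}\,e^{c}\,e^{-\varphi(c,b)}\,e^{b}\,e^{\varphi(a,b)},\tag{H}$$
$$e^{\varphi(t^{23},t^{34})}\,e^{\varphi(t^{12}+t^{13},\,t^{24}+t^{34})}\,e^{\varphi(t^{12},t^{23})}
=e^{\varphi(t^{12},\,t^{23}+t^{24})}\,e^{\varphi(t^{13}+t^{23},\,t^{34})}.\tag{P}$$
The logarithm of an honest Drinfeld associator satisfies these equations before passing to the quotient, so it projects to a compressed associator.

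For $x\in\mathfrak g_n$ and $m\in\mathfrak g_n'$ we write $xm$ for $[x,m]$. These operators on $\mathfrak g_n'$ commute, because $x(ym)-y(xm)=[[x,y],m]=0$. So $f(x,y)m$ makes sense for every $f\in R=K[[\lambda,\mu]]$. Kurlin's long commutator $[a^kb^lab]$ is our $a^kb^l[a,b]$.

Throughout,
$$\nu=-\lambda-\mu,\qquad \omega^2=\lambda^2+\lambda\mu+\mu^2,\qquad \tau=\lambda\mu\nu,\qquad s(t)=\frac{\sinh t}{t}.$$
The series $s$ is even and invertible, so $s(\omega)$ is a unit of $R$. We write $\operatorname{Even}f$ and $\operatorname{Odd}f$ for the parts of $f$ of even and odd total degree.

**Theorem** (Kurlin [K1, Theorem 1.5]).

**(a)** *The elements satisfying* (N) *are exactly*
$$\varphi=f(a,b)[a,b],\qquad f=\sum_{k,l\ge0}\alpha_{kl}\lambda^k\mu^l,\qquad \alpha_{kl}=\alpha_{lk},$$
*and $\varphi$ determines $f$.*

**(b)** *Every such $\varphi$ satisfies the pentagon* (P). *It satisfies the hexagon* (H) *if and only if*
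$$f(\lambda,\mu)+e^{\mu}f(\mu,\nu)+e^{-\lambda}f(\lambda,\nu)=\frac1{\lambda+\mu}\left(\frac{e^\mu-1}{\mu}+\frac{e^{-\lambda}-1}{\lambda}\right).\tag{1}$$

**(c)** *The symmetric solutions of* (1) *are exactly the series given by*
$$\begin{aligned}
1+\lambda\mu\operatorname{Even}f&=\frac{\sinh(\lambda+\mu)}{\lambda+\mu}\Bigl(\frac{\omega}{\sinh\omega}+\sum_{k\ge1,\ n\ge3k}\beta_{nk}\,\tau^{2k}\omega^{2n-6k}\Bigr),\\
\operatorname{Odd}f&=\sinh(\lambda+\mu)\sum_{k\ge0,\ n\ge3k}\tilde\beta_{nk}\,\tau^{2k}\omega^{2n-6k},
\end{aligned}\tag{2}$$
*where $\beta_{nk},\tilde\beta_{nk}\in K$ are free parameters.*

**(d)** *Every compressed associator, and every honest Drinfeld associator, has*
$$\alpha_{2k,0}=\frac{2^{2k+1}B_{2k+2}}{(2k+2)!}\qquad(k\ge0),$$
*where the $B_n$ are the Bernoulli numbers.*

**(e)** *For compressed associators, $\alpha_{kl}$ is an affine-linear function of the $\alpha_{ij}$ with $i+j<k+l$ and of the free parameters that first occur in degree $k+l$.*

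Part (e) is the recursion clause of [K1, Theorem 1.5a]. The wording there omits the new parameters. They must be understood, since otherwise the clause contradicts (c); see the end of §4.

## 2. Previous proofs, and what is new

Kurlin's proof has three stages.

1. He derives (1) from an explicit metabelian Campbell–Baker–Hausdorff (CBH) formula, which he obtains from "extended Bernoulli numbers" [K1, §§2–3 and Lemma 4.1].
2. He solves (1) separately for the even and odd parts, and classifies "associator polynomials" by induction [K1, §4].
3. He verifies (P) using tables of commutator identities in $\mathfrak g_4$ [K1, §5].

Kurlin later gave a simpler proof of the CBH formula [K2], which had also been found by Gerritzen [G]. The closest simplification I know is due to Lee [L]. As his abstract describes, he obtains a short reduction of the hexagon and pentagon to an equation in commuting variables. He works in the quotient of the associative algebra of horizontal chord diagrams by the relations $u[x,y]=0$ for $\deg u\ge1$. That route to the theorem also requires comparing this quotient with Kurlin's and solving the resulting equation. Enriquez's $\Gamma$-function formula [E] concerns the images of honest associators, which is a different problem.

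The contribution of this paper is the proof. All three stages are shortened, and no auxiliary quotient of the chord diagram algebra is needed.

1. Equation (1) is read off from the orbit of one point under five affine maps (§3).
2. It is solved once, without a parity splitting. It says that $(1+\lambda\mu f)/s(\nu)$ is symmetric in $\lambda,\mu,\nu$ (§4).
3. The pentagon for $f=1$ is the relation $[t^{13},t^{24}]=0$. Two one-line identities show that it survives multiplying $f$ by $\lambda+\mu$ or by $\lambda\mu$ (§5). This is the main new argument.

Apart from the existence and functoriality of the group $\exp\mathfrak g_n$, which the definitions already presuppose, the only outside result used is the fundamental theorem on symmetric polynomials.

Several ideas are borrowed. Triangular matrices for metabelian groups and Lie algebras go back to Magnus [M] and Shmel'kin [S]. The substitution $1+\lambda\mu f$ and the subtraction in §4 appear in [K1, §4]. The cyclic form of the pentagon and the relations (6) below are due to Ihara [I]; see also [F, §2]. Everything we need from these sources is proved here.

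## 3. Normal form and hexagon

For $p,u\in R$ without constant term, put
$$M(p,u)=\begin{pmatrix}p&u\\0&0\end{pmatrix},\qquad\text{so that}\qquad [M(p,u),M(q,v)]=M(0,\,pv-qu).$$
Define
$$\rho(a)=M(\lambda,0),\qquad \rho(b)=M(\mu,\mu\nu),\qquad \rho(c)=M(\nu,-\mu\nu).$$
The relations of $L_3$ say that $a+b+c$ is central, and these three matrices sum to zero. Moreover, the matrices $M(0,u)$ commute with each other. So $\rho$ extends to a continuous representation of $\mathfrak g_3$, and hence of $\exp\mathfrak g_3$. It sends $[a,b]=[b,c]=[c,a]$ to $M(0,\tau)$. Bracketing $M(0,u)$ with $\rho(a),\rho(b),\rho(c)$ on the left multiplies it by $\lambda,\mu,\nu$ respectively.

**Proof of (a).** The first condition in (N) says that $\varphi$ has no linear term. The degree $2$ part of $\mathfrak g_3$ is spanned by $[a,b]$, and $c$ acts as $-a-b$. Hence every element of $\mathfrak g_3'$ has the form $f(a,b)[a,b]$. Its image under $\rho$ is $M(0,\tau f)$, so $f$ is unique. Finally $\varphi(b,a)=-f(b,a)[a,b]$, so $\varphi$ is antisymmetric exactly when $f$ is symmetric. ∎

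**Proof of the hexagon part of (b).** Put $F=1+\lambda\mu f$ and
$$U=\lambda F(\mu,\nu),\qquad V=\mu F(\nu,\lambda),\qquad W=\nu F(\lambda,\mu).$$
Since $F$ is symmetric, a permutation of $\lambda,\mu,\nu$ permutes $U,V,W$ in the same way.

Let $\exp\mathfrak g_3$ act through $\rho$ on columns $(z,1)^T$, that is, by affine maps of $z\in R$.

- The matrix $M(p,-pz_0)$ kills $(z_0,1)^T$ and multiplies $(1,0)^T$ by $p$. Its exponential is therefore the dilation $z\mapsto z_0+e^p(z-z_0)$. So $e^b$ has centre $-\nu$ and ratio $e^\mu$, while $e^c$ has centre $\mu$ and ratio $e^\nu$. The element $e^{b+c}$ fixes $0$.
- The exponential of $M(0,u)$ is translation by $u$. So $e^{\varphi(a,b)}$ translates by $\tau f(\lambda,\mu)=W-\nu$. Likewise $e^{-\varphi(c,b)}=e^{\varphi(b,c)}$ translates by $U-\lambda$, and $e^{\varphi(c,a)}$ by $V-\mu$.

The two sides of (H) agree modulo $\exp\mathfrak g_3'$. So the right side equals $e^{r(a,b)[a,b]}e^{b+c}$ for some $r\in R$, and it sends $0$ to $\tau r$. Hence (H) holds if and only if its right side fixes $0$. Follow the point:
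$$\begin{aligned}
0&\ \xrightarrow{\ e^{\varphi(a,b)}\ }\ W-\nu\ \xrightarrow{\ e^b\ }\ e^\mu W-\nu\ \xrightarrow{\ e^{\varphi(b,c)}\ }\ e^\mu W+U+\mu\\
&\ \xrightarrow{\ e^c\ }\ e^{-\lambda}W+e^\nu U+\mu\ \xrightarrow{\ e^{\varphi(c,a)}\ }\ e^{-\lambda}W+e^\nu U+V .
\end{aligned}$$
Interchanging $\mu$ and $\nu$ is an automorphism of $R$, so (H) is equivalent to
$$W+e^\mu U+e^{-\lambda}V=0.\tag{3}$$
Written out, (3) reads
$$\tau\bigl(f(\lambda,\mu)+e^\mu f(\mu,\nu)+e^{-\lambda}f(\lambda,\nu)\bigr)+\lambda(e^\mu-1)+\mu(e^{-\lambda}-1)=0,$$
which is (1) multiplied by $\tau$. ∎

## 4. Solving the hexagon

**Proof of (c).** Let $F\in R$ be any symmetric series, define $U,V,W$ as above, and put $H=F/s(\nu)$. Thus $W=H\sinh\nu$. We claim that (3) holds if and only if $H$ is invariant under all permutations of $\lambda,\mu,\nu$.

Suppose that (3) holds. Interchanging $\lambda$ and $\mu$ gives $W+e^\lambda V+e^{-\mu}U=0$. Subtracting this from (3) gives $U\sinh\mu=V\sinh\lambda$. Permuting the variables, we obtain a "law of sines":
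$$\frac U{\sinh\lambda}=\frac V{\sinh\mu}=\frac W{\sinh\nu}=H.\tag{4}$$
So $H$ is invariant. Conversely, if $H$ is invariant then (4) holds, and (3) follows from the identity
$$e^\mu\sinh\lambda+e^{-\lambda}\sinh\mu=\sinh(\lambda+\mu)=-\sinh\nu.$$

The elementary symmetric functions of $\lambda,\mu,\nu$ are $0$, $-\omega^2$ and $\tau$. By the fundamental theorem on symmetric polynomials, the invariant series are the $h(\omega^2,\tau)$, where $h$ is a uniquely determined power series in two variables.

A symmetric $F$ has the form $1+\lambda\mu f$ exactly when $F(\lambda,0)=1$. For $F=s(\nu)\,h(\omega^2,\tau)$ this says that $h(\lambda^2,0)=1/s(\lambda)$. Equivalently, $H=1/s(\omega)-\tau Q$ with $Q\in K[[\omega^2,\tau]]$. So the symmetric solutions of (1) are exactly
$$f=f^I+\sinh(\lambda+\mu)\,Q,\qquad Q\in K[[\omega^2,\tau]],\qquad\text{where}\quad 1+\lambda\mu f^I=\frac{s(\lambda+\mu)}{s(\omega)}.\tag{5}$$
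Name the coefficients of $Q$ by
$$Q=\sum_{k\ge0,\ n\ge3k}\tilde\beta_{nk}\,\tau^{2k}\omega^{2n-6k}-\sum_{k\ge1,\ n\ge3k}\beta_{nk}\,\tau^{2k-1}\omega^{2n-6k}.$$
The series $f^I$ and $\omega^2$ are even, while $\tau$ and $\sinh(\lambda+\mu)$ are odd. So the even and odd parts of (5) are the two lines of (2). ∎

**Proof of (d).** By (2), the even part of $f(\lambda,0)$ is $f^I(\lambda,0)$. Since $\omega^2\equiv(\lambda+\mu/2)^2$ modulo $\mu^2$, the coefficient of $\mu$ in the definition of $f^I$ gives $\lambda f^I(\lambda,0)=s'(\lambda)/(2s(\lambda))$. Hence
$$f^I(\lambda,0)=\frac{\lambda\coth\lambda-1}{2\lambda^2}=\sum_{k\ge0}\frac{2^{2k+1}B_{2k+2}}{(2k+2)!}\,\lambda^{2k},$$
because $\lambda\coth\lambda=\lambda+2\lambda/(e^{2\lambda}-1)$.

A commutator of commutators in $a,b$ has degree at least $2$ in $b$. So compressing the logarithm of an honest associator does not change the coefficient of $(\operatorname{ad}a)^{2k+1}b$, which is $\alpha_{2k,0}$. ∎

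**Proof of (e).** Put $g=f-f^I$ and write $1/s(t)=1+\sum_{j\ge1}\gamma_jt^{2j}$. By (5), $g/s(\lambda+\mu)=(\lambda+\mu)Q$. Taking homogeneous parts of degree $d$ in $\lambda,\mu$ gives the required recursion:
$$g_d=(\lambda+\mu)\,Q_{d-1}-\sum_{j\ge1}\gamma_j(\lambda+\mu)^{2j}g_{d-2j}.$$
Here parts of negative degree are zero, and the coefficients of $Q_{d-1}$ are the new parameters. ∎

The parameters cannot be dropped from (e). The solutions with $Q=-\tau$ and $Q=0$ differ by $\lambda\mu(\lambda+\mu)^2$ plus higher terms. They agree below degree $4$ but have different $\alpha_{31}$ and $\alpha_{22}$.

## 5. The pentagon

**Lemma.** *Let $x_i$, $i\in\mathbb Z/5$, be elements of a Lie algebra in which all commutators commute, and put $m_i=[x_i,x_{i+1}]$. Suppose that*
$$[x_i,x_{i+2}]=0\ \text{ for all } i,\qquad \sum_i m_i=0.\tag{6}$$
*Then $\Pi(f):=\sum_i f(x_i,x_{i+1})\,m_i$ vanishes for every symmetric polynomial $f$.*

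**Proof.** Put $n_i=x_{i-1}m_i$. The element $x_{i+3}$ commutes with $x_i$ and $x_{i+1}$, and $x_{i+2}$ commutes with $x_i$. So the Jacobi identity gives
$$x_{i+3}m_i=0,\qquad x_{i+2}m_i=-x_im_{i+1}=-n_{i+1}.\tag{7}$$

Apply the operator $x_1x_4$ to $\sum m_i=0$. By (7), we have $x_4m_1=0$, $x_1m_3=0$ and $x_1x_4m_2=-x_2x_1m_3=0$. The two remaining terms give $x_1n_0=x_4n_0$. By cyclic symmetry, $x_{i+1}n_i=x_{i-1}n_i$ for all $i$. Writing $f_i=f(x_i,x_{i+1})$ for a symmetric $f$, we conclude that
$$f_i\,n_i=f(x_i,x_{i-1})\,n_i=f_{i-1}\,n_i.\tag{8}$$

Now consider the operators $S=\sum_jx_j$ and $T=\sum_jx_jx_{j+1}$. By (7),
$$\begin{aligned}
S\,m_i&=(x_i+x_{i+1})\,m_i+n_i-n_{i+1},\\
T\,m_i&=x_ix_{i+1}\,m_i+x_in_i-x_{i+1}n_{i+1}.
\end{aligned}$$
Multiply by $f_i$ and sum over $i$. The terms containing the $n_i$ cancel by (8), leaving
$$S\,\Pi(f)=\Pi\bigl((\lambda+\mu)f\bigr),\qquad T\,\Pi(f)=\Pi(\lambda\mu f).$$
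Since $\Pi(1)=0$, and $\lambda+\mu$ and $\lambda\mu$ generate the symmetric polynomials, the lemma follows. ∎

**Proof of the pentagon part of (b).** In $\mathfrak g_4$ take
$$x_0=t^{12},\quad x_1=t^{23},\quad x_2=t^{34},\quad x_3=t^{12}+t^{13}+t^{23},\quad x_4=t^{23}+t^{24}+t^{34}.$$
Each equation $[x_i,x_{i+2}]=0$ is a defining relation. Using these equations,
$$0=[t^{13},t^{24}]=[x_3-x_0-x_1,\ x_4-x_1-x_2]=\sum_i[x_i,x_{i+1}].$$
So (6) holds.

The five exponents in (P) lie in the abelian ideal $\mathfrak g_4'$. Thus (P) says
$$\varphi(x_1,x_2)+\varphi(x_3-x_1,\,x_4-x_1)+\varphi(x_0,x_1)=\varphi(x_0,\,x_4-x_2)+\varphi(x_3-x_0,\,x_2).$$
If $z$ commutes with $x$ and $y$, then adding $z$ to either argument does not change $\varphi(x,y)=f(x,y)[x,y]$, because $z$ kills $[x,y]$. So every subtracted $x_j$ above may be deleted. By antisymmetry, (P) becomes
$$\sum_i\varphi(x_i,x_{i+1})=0.$$
This is the lemma, applied to each homogeneous part of $f$. The theorem is proved. ∎

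## References

[E] B. Enriquez, *On the Drinfeld generators of $\mathfrak{grt}_1(\mathbf k)$ and $\Gamma$-functions for associators*, arXiv:math/0502084.

[F] H. Furusho, *Pentagon and hexagon equations*, Ann. of Math. 171 (2010), 545–556.

[G] L. Gerritzen, *Taylor expansion of noncommutative power series with an application to the Hausdorff series*, J. Reine Angew. Math. 556 (2003), 113–125.

[I] Y. Ihara, *On the stable derivation algebra associated with some braid groups*, Israel J. Math. 80 (1992), 135–153.

[K1] V. Kurlin, *Compressed Drinfeld associators*, J. Algebra 292 (2005), 184–242. Numbering and wording refer to arXiv:math/0408398.

[K2] V. Kurlin, *The Baker–Campbell–Hausdorff formula in the free metabelian Lie algebra*, J. Lie Theory 17 (2007), 525–538.

[L] P. Lee, *Closed-form associators in permutative chord diagrams*, arXiv:1304.4555.

[M] W. Magnus, *On a theorem of Marshall Hall*, Ann. of Math. 40 (1939), 764–768.

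[S] A. L. Shmel'kin, *Wreath products of Lie algebras and their application in the theory of groups*, Trudy Moskov. Mat. Obshch. 29 (1973), 247–260.
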